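# Exactly which result types make the linear-use CPS translation involutive or fully complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egger, Møgelberg and Simpson proved that the linear-use CPS self-translation of the enriched effect calculus is involutive, and hence fully complete, when its result type R is a type constant or the unit type I. We determine what happens for every other R. Their involution equations hold, with retractions in place of isomorphisms, exactly when there are closed linear maps I ⊸ R and R ⊸ I. The translation is involutive if and only if it is full, if and only if R ≅ I. We also classify faithfulness for a large class of result types. For example, the translation with R = !A is faithful exactly when A is inhabited.

## 1. Introduction

### 1.1 The translation

The enriched effect calculus (EEC) has value types A, B and computation types C, D:

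A ::= α | 1 | A×B | A→B | C | C⊸D

C ::= κ | I | ⊤ | C&D | A⇒C | 0 | C⊕D | A·C | !A.

Here α and κ are type constants. We use the typing rules and βη-equations of [EMS12, Figs. 1–2]. We write ⊤ for the terminal computation type and A·C for the copower !A⊗C. Terms are taken up to provable equality. A term Γ | z:C ⊢ t:D is identified with a linear map Γ ⊢ t : C⊸D.

Each computation type R determines a self-translation T = T_R of EEC [EMS12, Figs. 6–8]. On value types, T fixes α, commutes with 1, × and →, and sends C⊸D to TD⊸TC. A computation type C used as a value type is sent to TC⊸R. On computation types:

- TI = R and T(!A) = TA⇒R;
- T⊤ = 0 and T0 = ⊤;
- T(C&D) = TC⊕TD and T(C⊕D) = TC&TD;
- T(A⇒C) = TA·TC and T(A·C) = TA⇒TC;
- Tκ = κ, except that Tκ = I when R is the constant κ.

For every R, the translation preserves typing and equality, commutes with substitution of values, and reverses composition of linear maps [EMS12, Prop. 5.1, Thm. 5.2].

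The translation is **faithful** if it reflects equality. It is **full** if every term of a translated judgement equals the translation of a term of the original judgement. It is **fully complete** if it is both.

Call T **split-involutive** if there are closed terms

i_A : T²A→A, i′_A : A→T²A, j_C : T²C⊸C, j′_C : C⊸T²C

such that, for all Γ ⊢ t:A and all Γ | z:C ⊢ f:D,

t = i_A((T²t){i′Γ}) and f = j_D ∘ (T²f){i′Γ} ∘ j′_C. (Inv)

Here {i′Γ} replaces each variable x:B of Γ by i′_B(x). Applied to variables, (Inv) gives i∘i′ = id and j∘j′ = id. Call T **involutive** if these terms can be chosen to be mutually inverse.

### 1.2 Previous results

The strongest previous result that I know of for the whole calculus is the following.

**Theorem 0** (Egger, Møgelberg and Simpson [EMS12, Thms. 5.4, 5.5]). *If R is a constant or I, then T_R is involutive and fully complete.*

Hasegawa [H02] had proved full completeness of the call-by-value linear CPS translation into intuitionistic linear logic. Møgelberg and Staton [MS14, §7] later proved full completeness for fine-grain call-by-value, also with sums, by duality with linear state passing. In both results the result type is a constant.

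### 1.3 New results

Write C ≤ D if there is a closed map C⊸D. Write C ≈ D if C ≤ D ≤ C, and C ≅ D if there is a closed linear isomorphism.

**Theorem A.** *Let R be any computation type other than a constant. Then T_R is split-involutive if and only if R ≈ I. In that case T_R is faithful.*

This extends the equations (Inv) to infinitely many non-isomorphic result types. Examples are I⊕…⊕I, the type I⊕(I&C) for any C, and !A for any inhabited A. For all these R, the call-by-value and call-by-name linear-use CPS translations are therefore equationally complete. Indeed, they are composites of faithful translations with T_R [EMS12, Props. 3.1, 3.2, Thms. 6.1, 6.2].

**Theorem B.** *For every computation type R, the following are equivalent.*

1. *T_R is involutive.*
2. *T_R is fully complete.*
3. *T_R is full.*
4. *R is a constant, or R ≅ I.*

The main work is the implication (3)⇒(4). The asymmetry in (4) arises because the special clause Tκ = I applies only when R is literally κ.

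Define *lattice types* L and *prenex types* P by

L ::= κ | I | ⊤ | 0 | L&L | L⊕L, P ::= L | !A | A⇒P | A·P,

where A is an arbitrary value type.

**Theorem C.** *Let R be a prenex type other than a constant. Then T_R is faithful if and only if R ≈ I. In particular, T_{!A} is faithful if and only if A has a closed term.*

Theorems A and B are complete classifications. For faithfulness one case remains open: non-prenex R with R ≉ I. There we prove only a necessary condition (Lemma 10).

**Sources of ideas.** We use standard gluing and Freyd covers [LS86]. Lemma 3 combines a logical relation in the style of Friedman [F75] with biorthogonality [G87]. Lemmas 7 and 10 are inspired by Cockett and Santocanale's analysis of units in free categories with sums and products [CS09]. Their results do not cover higher types or hypotheses, for which we build the models of Section 5. Lemma 8 uses a familiar dichotomy from the theory of free lattices [W41].

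## 2. Reduction to a substitution

### Notation

We write π_k and ι_k for projections and injections. For a:A, the canonical maps are ev_a : (A⇒C)⊸C and in_a : C⊸A·C. The relations ≤_Γ and ≈_Γ refer to maps in context Γ.

The following facts and their duals for ⇒ follow directly from the rules.

- **(S1)** A·C ≤_Γ D if and only if C ≤_{Γ,x:A} D. In particular, A·C ≤ C.
- **(S2)** If Γ ⊢ a:A, then in_a makes C a retract of A·C in context Γ.
- **(S3)** If A·C ≤_Γ Z, then A·C ≤_Γ A·Z.

### Models

A *model* consists of a cartesian closed category 𝐕 and a 𝐕-enriched category 𝐂 with powers, copowers, and finite enriched products and coproducts. An *atom* is a type constant or I.

Any assignment of objects to the atoms extends to a sound interpretation of EEC ([EMS14]; see also [EMS12, §7]). In it, ⊸ is the hom-object, !A is A·I, and a computation type C used as a value type is I⊸C. Types and terms, in any fixed context, form a *term model*.

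### The core

A type is *core* if it contains no !A and never uses a computation type as a value type. A judgement is core if its types are core, in their respective sorts. A term is core if it is derived using only core judgements and without the rules for I and !. Thus I behaves in the core like any other constant.

For a core type or term x, let **x[Y]** be the result of replacing I by the computation type Y. This respects equality, since it is the interpretation in the term model with I assigned to Y.

Put **d = T_I**. Inspection of the defining clauses of the translation gives three facts.

- **(D1)** For every EEC type or term x, dx is core. If R is not a constant, then T_R x = (dx)[R].
- **(D2)** For core x and any Y, d(x[Y]) = (dx)[dY].
- **(D3)** On core types d² is the identity, and the isomorphisms of Theorem 0 [EMS12, Fig. 9] are η-expanded identities.

By (D3) and Theorem 0, every term t of a core judgement equals the core term d²t. So d is a duality of the core. It fixes the atoms, reverses linear maps, and exchanges ⊤, &, ⇒ with 0, ⊕, ·. Also, every type is isomorphic to a core type, namely its image under d².

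**Lemma 1.** *If R is not a constant, then T_R²x = (d²x)[S] for every type or term x, where S = T_R R = (dR)[R].*

*Proof.* By (D1) and (D2), T_R²x = (d((dx)[R]))[R] = (d²x)[dR][R] = (d²x)[S]. ∎

So the square of the CPS translation is a linear state-passing translation with state type S.

## 3. Two logical relations

**Lemma 2 (canonicity).** *Let C be core and let f : I⊸C be closed. Then C is neither 0 nor a constant, and:*

- *if C = I, then f = id;*
- *if C = C₁⊕C₂, then f = ι_k∘g for some k and some closed g;*
- *if C = A·D, then f = in_a∘g for some closed a and g.*

*The dual statements hold for closed maps C⊸I.*

*Proof.* Let 𝐕 consist of core value types A equipped with a set P of closed terms. Its morphisms are closed functions preserving these sets. This is the usual cartesian closed category of logical predicates.

Let 𝐂 consist of core computation types C equipped with a set Q of closed maps I⊸C. The hom-object from (C,Q) to (D,Q′) is C⊸D with the predicate "f∘Q ⊆ Q′". Define the following sets.

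- For ⊤, take all maps. For 0, take none.
- For C₁&C₂, take the u with π_k u ∈ Q_k for both k.
- For A⇒C, take the u with ev_a u ∈ Q for all a ∈ P.
- For C₁⊕C₂, take the maps ι_k u with u ∈ Q_k.
- For A·C, take the maps in_a u with a ∈ P and u ∈ Q.

The syntactic isomorphisms expressing the universal properties preserve and reflect the predicates. For example, f : A·C⊸D satisfies its predicate exactly when f∘in_a does for all a ∈ P. So this is a model.

Give I the set {id} and every constant the empty set. The interpretation of f then shows that f = f∘id belongs to the set assigned to C, which is the claim. Apply d for the dual. ∎

Given s : X⊸Y and r : Y⊸X in any context, define for each core type E maps

s_E from E[X] to E[Y], r_E from E[Y] to E[X].

They are linear when E is a computation type. At I they are s and r. At other atoms and at units they are identities. At ×, &, ⊕ and · they act componentwise. At function types,

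s_{A→B}(f) = s_B∘f∘r_A, r_{A→B}(f) = r_B∘f∘s_A,

and likewise for ⇒ and ⊸. If rs = id, then r_E s_E = id by induction. If s and r are mutually inverse, so are s_E and r_E.

**Lemma 3 (retractions).** *Let s and r be closed, with rs = id. For every closed term t of a core value type A,*

t[X] = r_A(t[Y]).

*Proof.* All families below are indexed by contexts and closed under weakening. Let 𝐕 be the cartesian closed category of pairs of value types with a Kripke relation ∼ between their terms. Its morphisms are pairs of closed functions preserving ∼.

*The model.* Fix computation types C and C′. An *input* is a pair (u : Z⊸C, u′ : Z⊸C′), and an *output* is a pair (k : C⊸W, k′ : C′⊸W), where Z and W are arbitrary. They are *orthogonal* if ku = k′u′. For a family F, let F^⊥ consist, at Γ, of the pairs orthogonal to all members of F at all extensions of Γ. This is a Galois connection.

An object of 𝐂 is a tuple (C, C′, In, Out) with In = Out^⊥ and Out = In^⊥. On hom-objects put f ∼ f′ if, in every extension of the context,

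kfu = k′f′u′

for all (u,u′) in the source's In and all (k,k′) in the target's Out. Equivalently, postcomposition with (f,f′) preserves In. Equivalently again, precomposition preserves Out. Hence identities and composition respect ∼.

For a finite product, let In be the orthogonal of all (kπ_l, k′π_l) with (k,k′) in the l-th factor's Out. For a power, let In be the orthogonal of all (k ev_a, k′ ev_{a′}) with a ∼ a′ and (k,k′) ∈ Out. In both cases put Out = In^⊥.

Two maps into a product are then related exactly when their components are. Two maps g, g′ into a power are related exactly when ev_a g ∼ ev_{a′} g′ for all a ∼ a′, in all extended contexts. These are the enriched universal properties. Coproducts and copowers are defined symmetrically, using ι_l and in_a. So we have a model.

Interpret each value constant by equality. Interpret each computation atom E by the types E[X] and E[Y], with In = {(id, r_E)}^⊥ and Out = In^⊥. The interpretation of t shows that t[X] ∼ t[Y].

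*The invariant.* We prove the following by simultaneous induction on core types.

1. a ∼ s_A a.
2. If a ∼ a′, then a = r_A a′.
3. (id, r_C) ∈ Out_C. Equivalently, u = r_C u′ for all (u,u′) ∈ In_C.
4. (id, s_C) ∈ In_C. Equivalently, k = k′s_C for all (k,k′) ∈ Out_C.

Atoms are immediate, using rs = id. Finite products, of either sort, are checked componentwise.

*Case A→B.* If a ∼ a′, then fa ∼ s_B(fa) = s_B(f(r_A a′)), which gives (1). If f ∼ f′, take a fresh variable x:A. Then fx ∼ f′(s_A x), so fx = r_B(f′(s_A x)). This gives (2) by η.

*Case C⊸D.* By (3) and (4), k′(s_D f r_C)u′ = kfu, which gives (1). Testing f ∼ f′ against (id, s_C) and (id, r_D) gives f = r_D f′ s_C, which is (2).

*Case A⇒C.* For (u,u′) ∈ In and a fresh x:A, the pair (ev_x u, ev_{s_A x} u′) lies in In_C. Hence

ev_x u = r_C ev_{s_A x} u′ = ev_x r_{A⇒C} u′,

which gives (3) by η. For a ∼ a′ and (k,k′) ∈ Out_C,

k′ ev_{a′} s_{A⇒C} = k′ s_C ev_{r_A a′} = k ev_a,

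which gives (4).

*Coproducts and copowers* are symmetric to products and powers, with (3) and (4) exchanged.

The lemma is (2) applied to t[X] ∼ t[Y]. ∎

## 4. Proof of Theorem A

Let S = T_R R, as in Lemma 1.

**Sufficiency.** Suppose R ≈ I. Translating the two maps gives S ≈ T_R I = R ≈ I. Choose closed s : I⊸S and r : S⊸I. By Lemma 2, rs = id.

Let Γ ⊢ t:A. Apply Lemma 3, with X = I and Y = S, to the λ-closure of d²t. With Lemma 1 this gives

d²t = r_{d²A}((T_R²t){sΓ}),

where {sΓ} substitutes s_{d²B}(x) for each variable x:B of Γ. For a linear map f : C⊸D it gives

d²f = r_{d²D} ∘ (T_R²f){sΓ} ∘ s_{d²C}.

Composing these retractions with the isomorphisms that Theorem 0 provides for d yields (Inv). Faithfulness follows: Tt = Tu implies T²t = T²u, and then t = u by (Inv).

If R ≅ I, then S ≅ I, so s and r can be chosen mutually inverse. Hence **T_R is involutive when R ≅ I**.

**Necessity.** We first show that, for core C and Y,

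C[Y] ≈ I implies Y ≈ I.

Use induction on C. The case C = I is trivial. Lemma 2 excludes constants, 0 and ⊤. If C = C₁⊕C₂, Lemma 2 gives I ≤ C_k[Y] ≤ C[Y] ≤ I for some k, and the induction hypothesis applies to C_k. If C = A·D, Lemma 2 gives a closed term of A[Y]. Then D[Y] ≈ C[Y] by (S2), and the hypothesis applies to D. The cases & and ⇒ are dual.

If T_R is split-involutive, then j_I and j′_I show that I ≈ T_R²I = (dR)[R] ≅ (dR)[d²R]. Hence R ≅ d²R ≈ I. ∎

## 5. Set models over a context

To prove Theorem B we must distinguish terms in the presence of hypotheses. Ordinary set models are not enough, because a hypothesis may have no element in them. We therefore adjust the sets according to what the context proves.

Fix a core context Θ, and let Tm(A) be the set of terms Θ ⊢ t:A. Suppose some core computation types are designated *low* and some *high*. Assume that no type is both, that low types are closed downwards under ≤_Θ, and that high types are closed upwards.

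For core value types, define sets |A| with maps p : |A| → Tm(A) by

- |α| = Tm(α), |1| = {∗} and |A×B| = |A|×|B|, with the evident p;
- |A→B| = {(t,φ) : t ∈ Tm(A→B), φ : |A|→|B|, and p(φe) = t(pe) for all e};
- |C⊸D| = Tm(C⊸D) × Set(|C|,|D|).

In the last two cases p is the first projection.

For core computation types, let |C| be empty if C is low and a singleton if C is high. Otherwise let |C| be a singleton if C is an atom, and use the *standard formulas* in the remaining cases:

|⊤| = {∗}, |C&D| = |C|×|D|, |A⇒C| = Set(|A|,|C|),

|0| = ∅, |C⊕D| = |C|+|D|, |A·C| = |A|×|C|.

**Lemma 4.** *These data are the interpretation of core types in a model. For ⊤, & and ⇒, the standard formulas and the usual set-theoretic structure maps apply unless the type is low. For 0, ⊕ and ·, they apply unless the type is high.*

*Proof.* Let 𝐕 be the Freyd cover of the core term model in context Θ. An object is a type A with a set E and a map p : E → Tm(A). A morphism is a term together with a compatible function. This category is cartesian closed, with the products and exponentials displayed above.

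An object of 𝐂 is a pair (C,X), where the set X is empty if C is low and a singleton if C is high. The hom-object from (C,X) to (D,X′) is C⊸D with the set Tm(C⊸D) × Set(X,X′). Composition is componentwise.

Consider a finite product or a power, with underlying type N. Give it the standard set, replaced by ∅ if N is low. If N is high, the standard set is already a singleton, for the following reasons. The factors of a high product are high. If N = A⇒C, then either the exponent set is empty, or Tm(A) is nonempty; in the latter case N ≤_Θ C, so C is high. Thus we obtain an object of 𝐂, with evident projections or evaluation maps.

To verify the enriched universal property, test it against an object (D,X). On types, the comparison map is the syntactic isomorphism. On sets, work in the fibre over a term D⊸N. If N is not low, the map on this fibre is the usual bijection for a product or power of sets. If N is low, then D is low, so X = ∅ and both fibres are singletons.

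Now give a finite coproduct or copower N the standard set, replaced by a singleton if N is high. If N is low, the standard set is already empty. Indeed, the summands of a low sum are low, and if A·C is low and Tm(A) is nonempty, then C is low by (S2).

Test against (D,X), in the fibre over a term N⊸D. If N is not high, we have the usual bijection. If N is high, then D is high, so X and both fibres are singletons. ∎

Suppose each variable x:A of Θ has a preimage under p in |A|. After choosing these preimages, every term Θ ⊢ t:B of core type denotes an element ⟦t⟧ ∈ |B| with p⟦t⟧ = t. In particular, linear maps denote functions between the sets |C|.

### Separating contexts

Fix a core computation type R. Let 𝒜 be the finite set of value types that are subexpressions of R. Regard each Θ ⊆ 𝒜 as a context with one variable of each of its types, and let ⟨Θ⟩ be the product of these types.

For core types Y ≤ Z, say that Θ ⊆ 𝒜 **separates Z from Y** if Z ≰_Θ W_Θ, where

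W_Θ = Y ⊕ ⨁_{A ∈ 𝒜∖Θ} A·Z.

**Lemma 5 (covering).** *For every Δ ⊆ 𝒜,*

Z ≤_Δ Y ⊕ ⨁_Θ ⟨Θ⟩·Z,

*where Θ ranges over the sets Δ ⊆ Θ ⊆ 𝒜 that separate Z from Y.*

*Proof.* Call the right side U_Δ, and use downward induction on Δ. If Δ separates Z from Y, map into the summand ⟨Δ⟩·Z using the variables of Δ.

Otherwise Z ≤_Δ W_Δ. For each A ∈ 𝒜∖Δ, induction gives Z ≤_{Δ∪{A}} U_{Δ∪{A}} ≤ U_Δ. By (S1), A·Z ≤_Δ U_Δ. Also Y ≤ U_Δ, so W_Δ ≤_Δ U_Δ. ∎

Suppose Θ separates Z from Y. Call C *low* if C ≤_Θ W_Θ, and *high* if C ≰_Θ Z. No type is both, since W_Θ ≤ Z. Let **M(Θ,Y,Z)** be the resulting model from Lemma 4. In it, Y is low, and Z is neither low nor high.

**Lemma 6.** *In M(Θ,Y,Z):*

1. *p : |A| → Tm(A) is surjective for every A ∈ 𝒜;*
2. *|C| is nonempty for every computation subexpression C of R that is not low.*

*In particular, the variables of Θ have preimages, so terms in context Θ have denotations.*

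*Proof.* Use simultaneous induction on subexpressions of R.

For (1), constants and finite products are immediate. For t : A→B, use surjectivity at B to choose a preimage φ(e) of t(pe) for each e ∈ |A|. For t : C⊸D, we need some function |C| → |D|. If |C| is nonempty, then C is not low. Since C ≤_Θ D, neither is D, so |D| is nonempty.

For (2), we may assume that C is neither low nor high. Atoms and ⊤ are immediate, and 0 is low. If a product is not low, neither factor is low. If a sum is not low, some summand is not low.

If C = A⇒D and |A| is empty, then |C| is a singleton. If |A| is nonempty, then C ≤_Θ D. So D is not low, and |D| and |C| are nonempty.

Finally let C = A·D. Since C is not high, (S3) gives C ≤_Θ A·Z. If A were not in Θ, this would make C low. So A ∈ Θ, and |A| is nonempty by (1). Since C ≤ D, the type D is not low. Hence |C| = |A|×|D| is nonempty. ∎

**Lemma 7.** *Let Z = Z₁⊕Z₂ be a subexpression of R, with injections e₁ and e₂, and let Δ ⊆ 𝒜. Suppose*

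Δ ⊢ ι₁e₂ = ι₂e₂ : Z₂ ⊸ Z⊕Z.

*Then Z₁ is a retract of Z in context Δ. The same holds with Z₁ and Z₂ exchanged.*

*Proof.* Suppose some Θ ⊇ Δ separates Z from Z₁, and work in M(Θ,Z₁,Z). The type Z₁ is low and Z is not, so Z₂ is not low. By Lemma 6, |Z₂| is nonempty. Since Z⊕Z ≤ Z, the type Z⊕Z is not high, so |Z⊕Z| = |Z|+|Z|. Thus ι₁e₂ and ι₂e₂ denote different functions, a contradiction.

So no such Θ exists, and Lemma 5 gives a map Δ ⊢ f : Z⊸Z₁. The copairing of id and fe₂ is a left inverse of e₁. ∎

## 6. Proof of Theorem B

**(4)⇒(1)** is Theorem 0 for constants, and was proved in Section 4 for R ≅ I.

**(1)⇒(2)** follows as in [EMS12]. Faithfulness follows from (Inv). Given TΓ ⊢ v:TA, put t = i_A((Tv){i′Γ}). Comparing with (Inv) and cancelling isomorphisms gives T²t = Tv. So Tt = v by faithfulness. Linear maps are treated in the same way.

**(2)⇒(3)** is trivial.

It remains to prove **(3)⇒(4)** when R is not a constant.

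### Reduction

Say that the substitution [R] is *full* if, for each core value type B, every closed term of B[R] equals c[R] for some closed c:B. Say that [R] is *faithful* if it reflects equality of closed terms of core value types.

By (D1) and (D3), x[R] = T_R(dx) for core x. Hence, if T_R is faithful, so is [R]. If T_R is full, every closed term of B[R] = T_R(dB) has the form T_R u = (du)[R], with du:B. So [R] is full.

By Lemma 3, both properties of [R] are unchanged when R is replaced by the isomorphic type d²R. **From now on we may therefore assume that R is core.** In this section we reason about [R] only, and use 𝒜 as in Section 5.

Call a core context Δ **reflecting** if, for each core value type B, the existence of a term Δ ⊢ b:B[R] implies that B has a closed term.

**Lemma 8.** *If Δ is reflecting and R ≈_Δ L for a lattice type L, then R ≈ I.*

*Proof.* Let K be the sum of the constants occurring in L. Induction on subexpressions of L shows that I ≤ L or L ≤ K. In the second case R ≤_Δ K, so (I⊸K)[R] is inhabited in Δ. Then I ≤ K, contrary to Lemma 2. Hence I ≤ L. The dual argument gives L ≤ I, so I ≈_Δ R.

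Take maps s and r witnessing this. The maps s_E and r_E of Section 3, at E = R, show that R ≈_Δ R[R]. So (I⊸R)[R] and (R⊸I)[R] are inhabited in Δ. Since Δ is reflecting, I ≈ R. ∎

### Admissible contexts

We need a form of fullness that survives the addition of suitable hypotheses. Call Δ ⊆ 𝒜 **admissible** if the following holds. For every core value type B and every Δ ⊢ b:B[R], there are a closed c:B and a substitution τ, replacing the variables of Δ by terms in context Δ, such that

Δ ⊢ bτ = c[R].

Admissible contexts are reflecting. If [R] is full, the empty context is admissible.

**Lemma 9.** *Every admissible Δ is contained in an admissible Θ that separates R from 0.*

*Proof.* Let Θ₁,…,Θ_n be all the supersets of Δ in 𝒜 that separate R from 0. Lemma 5 gives

Δ ⊢ g : R ⊸ ⨁_l ⟨Θ_l⟩·R.

Suppose that no Θ_l is admissible. For each l, abstract a counterexample to obtain a closed function

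b_l : ⟨Θ_l⟩ → B_l[R]

with the following property:

(∗) there are no term Θ_l ⊢ a:⟨Θ_l⟩ and closed c:B_l such that Θ_l ⊢ b_l(a) = c[R].

Let

h : ⨁_l ⟨Θ_l⟩·R ⊸ ⨁_l B_l[R]·R

be the closed map that applies b_l to the value component of the l-th summand. Then h∘g has type (I ⊸ ⨁_l B_l·I)[R]. By admissibility of Δ and Lemma 2, there are a substitution τ, an index k and a closed c:B_k such that

Δ ⊢ h∘(gτ) = ι_k ∘ in_{c[R]}. (†)

In particular n ≥ 1.

Weaken (†) to Θ_k and interpret it in M(Θ_k,0,R). The displayed copowers of R, and their sums, are all ≤ R. So they are not high, and the standard formulas apply to them. By Lemma 6 we can choose z ∈ |R|.

The function denoted by gτ sends z to a triple (l,e,z′), with e ∈ |⟨Θ_l⟩| and z′ ∈ |R|. Equation (†) gives

(l, ⟦b_l⟧(e), z′) = (k, ⟦c[R]⟧, z).

Thus l = k. Applying p to the middle components gives Θ_k ⊢ b_k(pe) = c[R], which contradicts (∗). ∎

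### Completion of the proof

Assume that [R] is full. Since 𝒜 is finite, there is a maximal admissible Δ ⊆ 𝒜. By Lemma 9, Δ itself separates R from 0. Consequently:

(‡) if A ∈ 𝒜 and R ≤_Δ A·R, then A ∈ Δ.

By (D2) and (D3), d carries admissible contexts for R bijectively to admissible contexts for dR. So dΔ is maximal admissible for dR, and we may argue by duality while keeping Δ fixed.

Choose a smallest computation subexpression Z of R that is a retract of R in context Δ. One exists, since R qualifies. Let s : Z⊸R and r : R⊸Z be maps in context Δ with rs = id.

*Z is not a copower.* Suppose Z = A·Z′. By (S3), R ≤_Δ Z ≤_Δ A·R, so A ∈ Δ by (‡). By (S2), Z′ is a retract of Z in context Δ. This contradicts minimality.

*Z is not a binary sum.* Suppose Z = Z₁⊕Z₂, with injections e₁ and e₂. Put

m = e₁⊕e₂ : Z ⊸ Z⊕Z, b = (s⊕s)∘m∘r : R ⊸ R⊕R.

The type of b is (I ⊸ I⊕I)[R]. By admissibility and Lemma 2, bτ = ι_k for some τ and k. By symmetry, suppose k = 1. Since m is closed and (rτ)(sτ) = id,

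m = (rτ ⊕ rτ)∘(bτ)∘(sτ) = ι₁.

Hence ι₂e₂ = me₂ = ι₁e₂ in context Δ. By Lemma 7, Z₁ is a retract of Z in context Δ, again contradicting minimality.

By duality, Z is neither a power nor a binary product. So Z is an atom, ⊤ or 0. As R ≈_Δ Z, Lemma 8 gives closed maps u : I⊸R and v : R⊸I.

Lemma 2 gives vu = id. By fullness of [R], uv = c[R] for some closed c : I⊸I. Lemma 2 gives c = id, so uv = id. Thus R ≅ I, which proves Theorem B. ∎

## 7. Proof of Theorem C

The next lemma holds for every core R. It rests on the fact that inhabitation can be expressed as an equation of EEC.

**Lemma 10.** *If [R] is faithful, then the empty context is reflecting.*

*Proof.* For a core value type B, let w : (B⇒0)⊸⊤ be the unique map. We claim that

ι₁w = ι₂w : (B⇒0) ⊸ ⊤⊕⊤

holds exactly when B has a closed term.

If b:B is closed, then w factors through ev_b : (B⇒0)⊸0. The equation follows because 0 is initial.

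If B has no closed term, use Lemma 4 with Θ empty and with no low or high types. Then |B| = ∅, so |B⇒0| is a singleton. The two maps send its element to different elements of |⊤⊕⊤|. This proves the claim.

The substitution [R] sends the equation for B to the equation for B[R]. So if B[R] has a closed term and [R] is faithful, B has one too. ∎

*Proof of Theorem C.* Sufficiency is part of Theorem A. For necessity, let R be prenex and not a constant, with T_R faithful. By the reduction in Section 6, we may replace R by d²R and assume that [R] is faithful. Since d²(!A) = (d²A)·I, we now have

R = Q₁⋯Q_n L,

where L is a lattice type and each Q_m is either A_m·(−) or A_m⇒(−).

Put Δ_m = (x₁:A₁,…,x_m:A_m) and R_m = Q_{m+1}⋯Q_n L. By (S2) and its dual, R ≈_{Δ_m} R_m. We show by induction that every Δ_m is reflecting. The case m = 0 is Lemma 10.

Suppose Δ_m is reflecting and Δ_{m+1} ⊢ b:B[R]. Write A = A_{m+1}. If R_m = A·R_{m+1}, then (S3) and the term b give, in context Δ_m,

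R ≤ R_m ≤ A·R ≤ B[R]·R.

Since Δ_m is reflecting, I ≤ B·I. By Lemma 2, B has a closed term.

If instead R_m = A⇒R_{m+1}, then in context Δ_m,

(B[R]⇒R) ≤ (A⇒R) ≤ R_m ≤ R.

Hence (B⇒I) ≤ I, and the dual part of Lemma 2 gives a closed term of B.

So Δ_n is reflecting and R ≈_{Δ_n} L. Lemma 8 gives R ≈ I.

Finally, !A ≤ I always holds. By Lemma 2 applied to (d²A)·I, we have I ≤ !A exactly when A has a closed term. ∎

**Example.** Let R = !α and A = (α⇒I)⊸I. Consider the two maps 0&0 ⊸ A·⊤ obtained by following either projection with the unique map out of 0. They are distinct, by the dual of the claim in Lemma 10, because dA = I⊸α·I has no closed term. However, T_R A = !α ⊸ α·!α does have a closed term, so their translations are equal.

**Corollary.** *Given infinitely many value constants, deciding whether T_R is faithful is PSPACE-hard, even for R of the form !A.*

*Proof.* Let A be built from value constants and →. Every Heyting algebra is a model, with 𝐕 = 𝐂. So A has a closed EEC term exactly when it is an intuitionistic tautology. That problem is PSPACE-complete [S79], and Theorem C reduces it to faithfulness of T_{!A}. ∎
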